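\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textit{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\lambda}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\bS}{\overleftarrow{\mathfrak{S}}}
\newcommand{\bR}{\overleftarrow{R}}

\begin{document}

\title{Double Edelman--Greene positivity from Monk's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of the Lam--Lee--Shimozono positivity theorem
for double Edelman--Greene coefficients, including Anderson's refinement.
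The proof has three parts:
\begin{itemize}
\item a lemma that deletes a variable common to both alphabets of a double
Schubert polynomial;
\item an induction on the number of variables;
\item a reflection of the index set $\Z$.
\end{itemize}
The only tools are divided differences and Monk's rule.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Double Edelman--Greene coefficients}
Edelman and Greene \cite{EG} and Lascoux and Sch\"utzenberger \cite{LS} proved
that Stanley symmetric functions are Schur positive. In their work on back
stable Schubert calculus, Lam, Lee, and Shimozono \cite{LLS} attach a
\defn{double Stanley symmetric function} $F_w(x||a)$ to each element $w$ of
$S_\Z$, the group of finitely supported permutations of $\Z$. Its expansion
\begin{equation}\label{E:j}
F_w(x||a)=\sum_\la j^w_\la(a)\,s_\la(x||a)
\end{equation}
in double Schur functions defines the \defn{double Edelman--Greene
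coefficients} $j^w_\la(a)$. These are polynomials in variables $a_i$, $i\in\Z$;
the definitions are recalled in \S\ref{SS:definitions}. Order the integers by
$$
1\prec2\prec3\prec\cdots\prec-2\prec-1\prec0.
$$

\begin{thm}\label{T:main}
For every $w\in S_\Z$ and every partition $\la$, the coefficient $j^w_\la(a)$ is
a sum of products of linear forms $a_i-a_j$ with $i\prec j$. The products can be
chosen so that each contains $a_i-a_j$ at most twice if $j\le0<i$, and at most
once otherwise.
\end{thm}

Here and below, sums are finite, terms may repeat, and sums and products may be
empty. The first assertion is the positivity theorem of Lam, Lee, and Shimozono
\cite[Theorem 4.22]{LLS}. The second is the refinement due to Anderson
\cite{And}, as formulated in the introduction of \cite{CY}. Our purpose is to
give a simpler proof.

\subsection{Earlier proofs}
The proof in \cite{LLS} realizes $j^w_\la(a)$ as a limit of affine coefficients.
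Their positivity comes from Peterson's isomorphism between affine homology and
quantum cohomology \cite{LaSh} and from Mihalcea's theorem \cite{Mi} on
equivariant Gromov--Witten invariants. Anderson \cite{And} instead strengthens
Graham's positivity theorem \cite{Gr} by a transversality argument, which also
applies in $K$-theory.

Gregory, Hamaker, and Yu \cite{GHY} found a tableau proof for vexillary $w$. The
work closest to ours is that of Chou and Yu \cite{CY}, who gave the first
combinatorial proof for all $w$. They start from the bumpless pipedream formula
and cut each pipedream twice, horizontally and diagonally. One of the pieces is
then converted bijectively into increasing chains in Bruhat order, and the chains
are reordered by a symmetry deduced from Samuel's Pieri formula \cite{Sam}.

\subsection{Deleting one variable at a time}
We use no geometry, pipedreams, chains, or Pieri formula, and we do not assume
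the Schur positivity of Stanley symmetric functions. The theorem reduces to a
statement about an ordinary double Schubert polynomial in which all but the first
few $x$-variables have been specialized to $a$-variables
(Proposition~\ref{P:specialize}). We prove that statement by removing the last
$a$-variable from both alphabets. Monk's rule does this, but it produces some
factors of the wrong sign. Performing the same computation in a different order
shows that the coefficients do not depend on the variables responsible for those
factors. The offending terms can therefore be discarded (Lemma~\ref{L:delete}).

This independence argument and the induction built on it are, to our knowledge,
new. The other ideas are borrowed. Lemma~\ref{L:transition} iterates the
transition equation of \cite{LS}. It retains a small part of what is known about
extracting a variable from a Schubert polynomial \cite{BS,Sam}, or a column from
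a bumpless pipedream \cite{LLS,Wei}. Identity \eqref{E:step} is the recursion
behind Billey's formula \cite{Bil}. The substitution in Lemma~\ref{L:delete} is
an equivariant pattern map, of the kind studied in \cite{AS,BGNST}. The
reflection $\omega$ comes from \cite{LLS}, and its use to split the problem into
two halves follows \cite{GHY,CY}.

\section{Double Schubert polynomials}\label{S:Schubert}
This section collects the classical facts that we need.

\subsection{Notation}
Let $S_+=\bigcup_nS_n$. We write $t_{ij}$ for the transposition of $i$ and $j$,
and $s_i=t_{i,i+1}$. For $i<j$ we write $vt_{ij}\gtrdot v$ if $v(i)<v(j)$ and no
$l$ with $i<l<j$ has $v(i)<v(l)<v(j)$. Let $\chi(P)$ be $1$ if the statement $P$
holds and $0$ otherwise.

In \S\ref{S:Schubert} and \S\ref{S:specialize} we take $x=(x_1,x_2,\dotsc)$ and
$a=(a_1,a_2,\dotsc)$. Permutations act on the $x$-variables, and
$A_if=(f-s_if)/(x_i-x_{i+1})$. We put $A_v=A_{i_1}\dotsm A_{i_\ell}$ for any
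reduced expression $v=s_{i_1}\dotsm s_{i_\ell}$. The divided differences in the
$a$-variables are denoted $A_i^a$.

\subsection{Standard identities}
For the following see \cite[Chapter VI]{Mac}. The \defn{double Schubert
polynomials} $\Sch_w=\Sch_w(x;a)$, $w\in S_+$, are determined by
\begin{equation}\label{E:def}
\Sch_{n\,\dotsm\,2\,1}=\prod_{i+j\le n}(x_i-a_j),\qquad
A_i\Sch_w=\chi\bigl(w(i)>w(i+1)\bigr)\,\Sch_{ws_i}.
\end{equation}
For $w\in S_n$, no $x_i$ with $i\ge n$ occurs in $\Sch_w$. They form a
$\Q[a]$-basis of $\Q[x,a]$ and satisfy $\Sch_w(a;a)=\delta_{w,\id}$, so that
\begin{equation}\label{E:Newton}
(A_v\Sch_w)|_{x=a}=\delta_{v,w},\qquad
f=\sum_{v\in S_+}(A_vf)|_{x=a}\,\Sch_v\quad\text{for $f\in\Q[x,a]$.}
\end{equation}
They also satisfy $\Sch_w(a;x)=(-1)^{\ell(w)}\Sch_{w^{-1}}(x;a)$. Hence they are
linearly independent over $\Q[x]$ as well, and
\begin{equation}\label{E:left}
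-A_i^a\Sch_w=\chi\bigl(w^{-1}(i)>w^{-1}(i+1)\bigr)\,\Sch_{s_iw}.
\end{equation}
\defn{Monk's rule} (see \cite{KV}) states that for $v\in S_+$ and $c\ge1$,
\begin{equation}\label{E:Monk}
(x_c-a_{v(c)})\,\Sch_v=
\sum_{\substack{j>c\\ vt_{cj}\gtrdot v}}\Sch_{vt_{cj}}
-\sum_{\substack{j<c\\ vt_{jc}\gtrdot v}}\Sch_{vt_{jc}}.
\end{equation}
Finally, if $1\times w=(1,w(1)+1,w(2)+1,\dotsc)$, then
\begin{equation}\label{E:stable}
\Sch_{1\times w}(t,x_1,x_2,\dotsc;\,t,a_1,a_2,\dotsc)=\Sch_w(x;a).
\end{equation}
Indeed, by \eqref{E:Newton} the coefficient of $\Sch_v$ on the left is
$\delta_{1\times v,1\times w}$.

\subsection{Long positions}\label{SS:long}
For $r\ge0$, let $W_r$ be the set of $w\in S_+$ whose entries larger than $r$
appear in increasing order. Thus $\{\id\}=W_0\subset W_1\subset\dotsb$, with
union $S_+$. For $w\in W_r$, the polynomial $\Sch_w$ is symmetric in the
infinitely many variables $a_{r+1},a_{r+2},\dotsc$ by \eqref{E:left}, so it
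involves none of them.

With $r$ fixed, call a position $i$ \defn{long} for $w\in W_r$ if $w(i)>r$. If
$i>1$ is long, then $w(i-1)<w(i)$. In particular a descent never involves two
long positions, so $A_i\Sch_w$ is either $0$ or $\Sch_v$ with $v\in W_r$.

\begin{lem}\label{L:first}
For $v\in W_r$, form $\hat v\in W_r$ by adding $1$ to each entry of $v$ larger
than $r$, and then placing $r+1$ in front. Then
$$
\Sch_{\hat v}(x;a)=\Sch_v(x_2,x_3,\dotsc;a)\prod_{j=1}^r(x_1-a_j).
$$
\end{lem}
\begin{proof}
Choose $n\ge r$ with $v\in S_n$. For every $u\in S_n$ we have
$$
\Sch_{(n+1,u(1),\dotsc,u(n))}(x;a)=\Sch_u(x_2,x_3,\dotsc;a)\prod_{j=1}^n(x_1-a_j).
$$
This is \eqref{E:def} for the longest $u$, and the other cases follow by applying
the operators $-A^a_j$ with $j<n$. Now take $u=v$ and apply
$-A_n^a,\dotsc,-A_{r+1}^a$ in turn. The left side becomes $\Sch_{\hat v}$. On the
right, each operator removes the last factor of the product.
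\end{proof}

\section{Positive specializations}\label{S:specialize}
All of the positivity in Theorem~\ref{T:main} is established in this section.

\subsection{Transition}
We first isolate the dependence of $\Sch_w$ on its last $a$-variable.

\begin{lem}\label{L:transition}
Let $r\ge1$, $w\in W_r$, and $e=w^{-1}(r)$. Then $\Sch_w$ is a sum of terms
$\Sch_u\prod_{i\in I}(x_i-a_r)$, where $u\in W_{r-1}$ and the set $I$ satisfies:
\begin{enumerate}
\item[(a)] every $i\in I$ is long for $w$ and less than $e$;
\item[(b)] if $i\in I$ and $i+1$ is long for $w$, then $i+1\in I$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $e$. If no long position precedes $e$, then $w\in W_{r-1}$
and we take $u=w$ and $I=\emptyset$. Otherwise let $c$ be the last long position
before $e$, and let $v=wt_{ce}$. Then $v\in W_r$, $v(c)=r$, and $e$ is the first
long position of $v$ after $c$. So $j=e$ is the only $j>c$ with
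$vt_{cj}\gtrdot v$, and \eqref{E:Monk} reads
$$
\Sch_w=(x_c-a_r)\,\Sch_v+\sum_{\substack{j<c\\ vt_{jc}\gtrdot v}}\Sch_{vt_{jc}}.
$$
Each $j$ in this sum has $w(j)<r$. Hence each permutation on the right lies in
$W_r$, has the entry $r$ in a position $e'<e$ (namely $c$ or $j$), and agrees with
$w$ before $e'$. Expand each one by induction.

Property (a) is clear, and (b) is inherited when $i+1<e'$. If $i+1=e'$, then
either $e'=c\in I$, or $e'=j$ is not long for $w$. The remaining case is $i=c$,
and $c+1$ is not long for $w$ by the choice of $c$.
\end{proof}

\subsection{Deleting a common variable}
Suppose now that $a_r$ also occurs among the $x$-variables. We remove both
occurrences.

\begin{lem}\label{L:delete}
Let $r,m\ge1$ and $w\in W_r$. Put $z=a_r$ and
$x'=(x_1,\dotsc,x_{m-1},x_{m+1},\dotsc)$. Then
\begin{equation}\label{E:delete}
\Sch_w(x_1,\dotsc,x_{m-1},z,x_{m+1},\dotsc;a)=\sum_{u\in W_{r-1}}c_u\,\Sch_u(x';a),
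\end{equation}
where each $c_u$ is a sum of products of distinct factors taken from
$$
\{x_i-z\mid i<m,\ i\text{ long for }w\}\ \cup\ \{z-x_i\mid i>m\}.
$$
\end{lem}
\begin{proof}
The polynomials $\Sch_u(x';a)$, $u\in W_{r-1}$, do not involve $z$ and are
linearly independent over $\Q[x']$. So there is at most one expansion
\eqref{E:delete} with all $c_u\in\Q[x',z]$. We compute it in two ways.

For $l\ge m$, let $x^{(l)}$ be the list $x'$ with $z$ inserted in position $l$.
The left side of \eqref{E:delete} is $\Sch_w(x^{(m)};a)$. For $l>m$ and any
$u\in S_+$, the definition of $A_{l-1}$ and \eqref{E:def} give
\begin{equation}\label{E:step}
\Sch_u(x^{(l-1)};a)=\Sch_u(x^{(l)};a)
+\chi\bigl(u(l-1)>u(l)\bigr)\,(z-x_l)\,\Sch_{us_{l-1}}(x^{(l)};a).
\end{equation}
We call this \defn{step $l$}; it moves $z$ past $x_l$. Steps never lead out of
$W_r$, $W_{r-1}$, or $S_n$. After enough steps $z$ leaves the $x$-alphabet, since
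$\Sch_u(x^{(l)};a)=\Sch_u(x';a)$ for $u\in S_n$ and $l\ge n$.

First apply Lemma~\ref{L:transition} to $w$, set $x_m=z$, and then perform steps
$m+1,m+2,\dotsc$. This yields an expansion \eqref{E:delete} in which $c_u$ is a
sum of products
\begin{equation}\label{E:products}
\prod_{i\in I}(x_i-z)\prod_{l\in L}(z-x_l),
\end{equation}
where $I$ is a set of long positions of $w$ other than $m$, and $L$ is a set of
positions greater than $m$. The only unwanted factors are the $x_i-z$ with $i>m$
long.

We claim that \emph{$c_u$ does not depend on $x_i$ if $i>m$ is long for $w$}.
Granting this, set $x_i=z$ in $c_u$ for all such $i$. This does not change $c_u$.
It kills each product \eqref{E:products} involving one of these $x_i$ and leaves
the other products alone, which proves the lemma.

To prove the claim, fix such an $i$ and begin instead with steps $m+1,\dotsc,i$.
The steps before step $i$ do not touch the entry in position $i$, which therefore
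stays long. So the second term of \eqref{E:step} is absent in step $i$. We obtain
a combination, with coefficients free of $x_i$, of polynomials
$\Sch_v(x^{(i)};a)$ such that $v\in W_r$ and $i$ is long for $v$. Now apply
Lemma~\ref{L:transition} to each $v$. The list $x^{(i)}$ has $x_i$ in position
$i-1$ and $z$ in position $i$. By (b), any term with the factor $x_i-z$ also has
the factor $z-z$, and vanishes. Finish with steps $i+1,i+2,\dotsc$, which
contribute only factors $z-x_l$ with $l>i$. The result is an expansion
\eqref{E:delete} whose coefficients lie in $\Q[x',z]$ and are free of $x_i$. The
claim follows by uniqueness.
\end{proof}

\begin{example}\label{X:1342}
For $w=1342$ and $r=2$, Lemma~\ref{L:transition} gives
$$
\Sch_{1342}=(x_2-z)(x_3-z)+(x_3-z)\,\Sch_{213}+\Sch_{231},\qquad z=a_2.
$$
Take $m=2$. Setting $x_2=z$ kills the first term, and the second has an unwanted
factor. Step $3$ applied to the third term produces $(z-x_3)\,\Sch_{213}$, which
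cancels the second. Thus $\Sch_{1342}(x_1,a_2,x_3;a)=\Sch_{231}(x_1,x_3;a)$.
\end{example}

\subsection{Specializing a tail of the alphabet}
Let $V$ be a set of variables that contains all the $a_j$ and none of the $x_i$,
and let $\prec$ be any total order on $V$.

\begin{prop}\label{P:specialize}
Let $k,r\ge0$, and let $b=(b_1\prec b_2\prec\dotsb)$ be a sequence in $V$. Suppose
that each of $a_1,\dotsc,a_r$ either occurs in $b$ or comes after every $b_i$ in
the order $\prec$. Then for $w\in W_r$,
$$
\Sch_w(x_1,\dotsc,x_k,b_1,b_2,\dotsc;a)=\sum_{v\in W_r}c_v\,\Sch_v(x;a),
$$
where each $c_v$ is a sum of products of distinct elements of
$$
D(b,r)=\{y-y'\mid y\prec y',\ y\in b,\ y'\in b\cup\{a_1,\dotsc,a_r\}\}.
$$
\end{prop}
\begin{proof}
We use induction on $k+r$. If $r=0$ then $w=\id$, so assume $r\ge1$. Let $i$ be
the first long position of $w$; thus $w(i)=r+1$.

Suppose $i\le k$. Moving the entry $r+1$ to the front of $w$ gives $\hat u$ for
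some $u\in W_r$, and $\Sch_w=A_{i-1}\dotsm A_1\Sch_{\hat u}$. By induction,
$$
\Sch_u(x_2,\dotsc,x_k,b;a)=\sum_{v\in W_r}c'_v\,\Sch_v(x_2,x_3,\dotsc;a)
$$
with each $c'_v$ of the required form. Multiply by $\prod_{j=1}^r(x_1-a_j)$ and use
Lemma~\ref{L:first} on both sides. Then apply $A_{i-1}\dotsm A_1$, which involves
only $x_1,\dotsc,x_k$. We get
$$
\Sch_w(x_1,\dotsc,x_k,b;a)=\sum_{v\in W_r}c'_v\,A_{i-1}\dotsm A_1\Sch_{\hat v}(x;a),
$$
and this has the required form by \S\ref{SS:long}.

Suppose $i>k$. Let $b'$ be $b$ with $a_r$ removed, if it occurs. Apply
Lemma~\ref{L:delete} with $m=k+j$ if $a_r=b_j$, and Lemma~\ref{L:transition} if
$a_r$ does not occur in $b$. None of the positions $1,\dotsc,k$ is long, so in
both cases
$$
\Sch_w(x_1,\dotsc,x_k,b;a)=\sum_{u\in W_{r-1}}c'_u\,\Sch_u(x_1,\dotsc,x_k,b';a),
$$
where $c'_u$ is a sum of products of distinct elements of $D(b,r)$, each
involving $a_r$. The inductive hypothesis applies to $k$, $r-1$, and $b'$. It
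contributes factors from $D(b',r-1)\subset D(b,r)$. None of these involves $a_r$,
so no factor is repeated.
\end{proof}

\begin{example}
Take $k=1$ and $b=(a_2,a_3,\dotsc)$, with $a_2\prec a_3\prec\dotsb\prec a_1$. For
$w=1342$, Example~\ref{X:1342} is an instance of the second case of the proof.
The first case applies next, and we find
$$
\Sch_{1342}(x_1,a_2,a_3;a)=\Sch_{231}(x_1,a_3;a)
=(x_1-a_1)\,\Sch_{21}(a_3;a)=(a_3-a_1)\,\Sch_{21}(x;a).
$$
\end{example}

\section{Back stable double Schubert polynomials}
From now on $x_i$ and $a_i$ are indexed by $i\in\Z$. We recall the definitions
behind \eqref{E:j} and deduce Theorem~\ref{T:main}. The two formal lemmas below
are contained in \cite{LLS}; we prove them directly.

\subsection{Double Stanley symmetric functions}\label{SS:definitions}
Let $p_k=\sum_{i\le0}(x_i^k-a_i^k)$ for $k\ge1$. Consider the rings of formal
power series
$$
\Lambda(x||a)=\Q[a][p_1,p_2,\dotsc]\ \subset\ \bR=\Q[x,a][p_1,p_2,\dotsc].
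$$
The generators $x_i$, $a_i$, $p_k$ are algebraically independent. We have
$s_0p_k=p_k-x_0^k+x_1^k$, and $s_ip_k=p_k$ for $i\ne0$. Thus $s_i$ and $A_i$ act on
$\bR$ for all $i\in\Z$. Define $\Q[a]$-algebra maps
\begin{align*}
\epsilon&:\bR\to\Q[a], & x_i&\mapsto a_i, & p_k&\mapsto0,\\
\eta_a&:\bR\to\Lambda(x||a), & x_i&\mapsto a_i, & p_k&\mapsto p_k.
\end{align*}

Suppose that $w\in S_\Z$ fixes every $i\le-N$. Let $\Sch_w^{(N)}$ be its double
Schubert polynomial, formed with positions, values, and variables indexed from
$1-N$ instead of $1$. Let $\pi_N$ be the substitution $x_i=a_i=0$ for all
$i\le-N$. By \eqref{E:stable}, the coefficientwise limit
$\bS_w=\lim_{N\to\infty}\Sch_w^{(N)}$ exists, and
\begin{equation}\label{E:truncate}
\pi_N(\bS_w)=\Sch_w^{(N)}\qquad\text{for $N\gg0$.}
\end{equation}
This limit is the \defn{back stable double Schubert polynomial}, and it lies in
$\bR$. The functions in \eqref{E:j} are
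$$
F_w(x||a)=\eta_a(\bS_w),\qquad s_\la(x||a)=\bS_{w_\la},
$$
where $w_\la(i)=i+\la_{1-i}$ for $i\le0$ and $w_\la(1)<w_\la(2)<\dotsb$. The
$s_\la(x||a)$ are the stable limits of factorial Schur polynomials, and they form
a $\Q[a]$-basis of $\Lambda(x||a)$ \cite{Mo}.

\begin{rem}
That $\bS_w\in\bR$ is needed just to state Theorem~\ref{T:main}. It can be seen as
follows. Fix $N$ as above and let $M\ge N+\ell(w)$. In the variables with indices
$-M<i\le-N$, the polynomial $\Sch_w^{(M)}$ is symmetric in the $x_i$ and symmetric
in the $a_i$. By \eqref{E:stable}, setting $x_{1-M}=a_{1-M}=t$ gives a result
independent of $t$. Polynomials with these three properties are generated by the
sums $\sum_{-M<i\le-N}(x_i^k-a_i^k)$ \cite{St}. Only the sums with $k\le\ell(w)$ are
needed, and these are algebraically independent. So the expression for
$\Sch_w^{(M)}$ does not depend on $M$, and it passes to the limit.
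\end{rem}

\subsection{Schubert expansions}

\begin{lem}\label{L:basis}
We have $\epsilon(A_v\bS_w)=\delta_{v,w}$ for $v,w\in S_\Z$, and every $f\in\bR$
equals the finite sum $\sum_v\epsilon(A_vf)\,\bS_v$. In particular the $\bS_v$
form a $\Q[a]$-basis of $\bR$.
\end{lem}
\begin{proof}
Each element of $\bR$ is killed by all but finitely many $A_i$, and the $A_i$
lower degree. So $A_vf\ne0$ for only finitely many $v$. The map $\pi_N$ commutes
with $A_i$ for $i>-N$, and $\pi_N(\epsilon(g))=\pi_N(g)|_{x=a}$ for $g\in\bR$. By
\eqref{E:truncate}, applying $\pi_N$ with $N\gg0$ to the two asserted identities
gives \eqref{E:Newton}. This suffices, since a series is determined by its
truncations.
\end{proof}

\subsection{Dynkin reversal}
Let $\omega$ be the $\Q$-algebra involution of $\bR$ given by
$$
\omega(x_i)=-x_{1-i},\qquad\omega(a_i)=-a_{1-i},\qquad\omega(p_k)=(-1)^{k-1}p_k.
$$
We also write $\omega$ for the automorphism $s_i\mapsto s_{-i}$ of $S_\Z$.

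\begin{lem}\label{L:omega}
For $w\in S_\Z$, we have $\omega(\bS_w)=\bS_{\omega(w)}$.
\end{lem}
\begin{proof}
On the generators of $\bR$ one checks that $\omega s_i=s_{-i}\omega$ and
$\omega\epsilon=\epsilon\omega$. Since $\omega(x_i-x_{i+1})=x_{-i}-x_{1-i}$, we get
$\omega A_i=A_{-i}\omega$. Hence
$\epsilon(A_{\omega(v)}\omega(\bS_w))=\omega(\epsilon(A_v\bS_w))=\delta_{v,w}$, and
Lemma~\ref{L:basis} applies.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
Put
$$
D_+=\{a_i-a_j\mid i\prec j,\ i>0\},\qquad
D_-=\{a_i-a_j\mid i\prec j,\ j\le0\}.
$$
The map $i\mapsto1-i$ reverses $\prec$, and $\omega(a_i-a_j)=a_{1-j}-a_{1-i}$.
Hence $\omega$ maps $D_+$ bijectively to $D_-$.

Let $\eta_+$ be the algebra endomorphism of $\bR$ that sends $x_i$ to $a_i$ for
$i>0$ and fixes the other generators. By Lemma~\ref{L:basis} there is a finite
expansion
$$
\eta_+(\bS_w)=\sum_vc^w_v\,\bS_v,\qquad c^w_v\in\Q[a].
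$$
Applying $\pi_N$ with $N\gg0$ gives
$$
\Sch_w^{(N)}(x_{1-N},\dotsc,x_0,a_1,a_2,\dotsc;\,a_{1-N},a_{2-N},\dotsc)
=\sum_vc^w_v\,\Sch_v^{(N)}.
$$
Up to a shift of indices, this is the expansion in
Proposition~\ref{P:specialize} with $k=N$ and $b=(a_1,a_2,\dotsc)$, where the
variables are ordered as their subscripts are ordered by $\prec$. The hypothesis
holds because every nonpositive integer comes after every positive one. So
$c^w_v$ is a sum of products of distinct elements of $D_+$.

The map $\eta_-=\omega\eta_+\omega$ sends $x_i$ to $a_i$ for $i\le0$ and fixes the
other generators. Thus $\eta_a=\eta_-\eta_+$. By Lemma~\ref{L:omega},
$$
\eta_-(\bS_v)=\sum_u\omega\bigl(c^{\omega(v)}_{\omega(u)}\bigr)\,\bS_u.
$$
Taking the coefficient of $\bS_{w_\la}$ in $F_w(x||a)=\eta_-\eta_+(\bS_w)$, we
obtain
$$
j^w_\la(a)=\sum_vc^w_v\;\omega\bigl(c^{\omega(v)}_{\omega(w_\la)}\bigr).
$$
In each summand, the first factor is a sum of products of distinct elements of
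$D_+$, and the second is a sum of products of distinct elements of $D_-$. Since
$D_+\cap D_-=\{a_i-a_j\mid j\le0<i\}$, both assertions of the theorem follow. \qed

\begin{rem}
The proof computes $j^w_\la(a)$ recursively. It does not supply a closed formula
like that of \cite{CY}, and the positive expression it produces may contain
variables on which $j^w_\la(a)$ does not depend. We have not treated the
$K$-theoretic positivity proved in \cite{And}.
\end{rem}

\end{document}
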